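\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf d}
\newcommand{\bC}{\mathbf C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sL}{\mathscr L}
\newcommand{\Lip}{\mathrm{Lip}}
\allowdisplaybreaks

\begin{document}

\title[EM schemes for stable SDEs via the maximum principle]
{Convergence rate of EM schemes for invariant measures of stable SDEs via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

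\begin{abstract}
By applying the maximum principle to a regularized Stein/Poisson equation, we give a short proof of the Wasserstein convergence rates of Chen, Xu, Zhang and Zhang for the invariant measure of the Euler--Maruyama scheme of an SDE with $\gamma$-H\"older coefficients and multiplicative $\alpha$-stable noise. We use no heat kernel estimate, no exponential ergodicity and no nonlocal regularity theory. The proof covers every $\alpha\in(0,2)$, and for $\alpha\le1$ it raises the order of convergence from $\gamma\wedge(2\alpha-1-\eps)$ to $\gamma\wedge(\alpha-\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

A Langevin-type algorithm samples a probability measure $\mu$ by discretizing a stochastic differential equation (SDE) that leaves $\mu$ invariant. The discrete chain has its own invariant measure, and the distance between the two measures is the bias of the algorithm. When $\mu$ has heavy tails, it is natural to use a stable noise (see \cite{CDSX23,ZZ23}).

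Let $\alpha\in(0,2)$ and let $(L_t)_{t\ge0}$ be the rotationally invariant $\alpha$-stable process in $\R^d$ with L\'evy measure $|z|^{-d-\alpha}\dif z$. We consider
\begin{equation}\label{sde}
\dif X_t=b(X_t)\dif t+\sigma(X_{t-})\dif L_t
\end{equation}
under the hypothesis of Chen, Xu, Zhang and Zhang \cite{CXZZ24}:
\begin{enumerate}
\item[$(\mathbf H^\gamma)$] There are $\gamma\in((1-\alpha)_+,1]$ and $\kappa_0>1$ such that, for $x,y,\xi\in\R^d$,
\begin{gather*}
\kappa_0^{-1}|\xi|\le|\sigma(x)\xi|\le\kappa_0|\xi|,\qquad \|\sigma(x)-\sigma(y)\|\le\kappa_0|x-y|^\gamma,\\
|b(0)|\le\kappa_0,\qquad |b(x)-b(y)|\le\kappa_0(|x-y|^\gamma+|x-y|).
\end{gather*}
\end{enumerate}
Equation \eqref{sde} is then weakly well posed \cite{CZZ21}. If moreover
\begin{equation}\label{dis}
\langle x,b(x)\rangle\le-\kappa_1|x|^2+\kappa_2,\qquad x\in\R^d,
\end{equation}
for some $\kappa_1,\kappa_2>0$, it has a unique invariant probability measure $\mu$ \cite{ZZ23}. These two facts serve only to define $X$ and $\mu$.

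The Euler--Maruyama (EM) scheme with step $\eta\in(0,1)$ is
\begin{equation}\label{em}
Y_{k+1}=Y_k+\eta b(Y_k)+\sigma(Y_k)(L_{(k+1)\eta}-L_{k\eta}).
\end{equation}
For small $\eta$ it has a unique invariant probability measure $\mu_\eta$ (Lemma \ref{lem:em}). Our aim is to bound the distance between $\mu$ and $\mu_\eta$ by elementary means.

\subsection{Main results}

For a distance $\dd$ on $\R^d$, let $\Lip(\dd)$ be the set of functions $g$ with $|g(x)-g(y)|\le\dd(x,y)$. We use the Wasserstein distance in its Kantorovich--Rubinstein form
$$
\cW_\dd(\mu,\mu_\eta)=\sup_{g\in\Lip(\dd)}|\mu(g)-\mu_\eta(g)|.
$$
Write $\Theta:=(d,\alpha,\gamma,\kappa_0,\kappa_1,\kappa_2)$.

\begin{theorem}\label{th1}
Let $\alpha\in(1,2)$ and $\dd(x,y)=|x-y|$. Assume $(\mathbf H^1)$ and
\begin{equation}\label{mon}
\langle x-y,b(x)-b(y)\rangle\le-\kappa_1|x-y|^2+\kappa_2,\qquad x,y\in\R^d.
\end{equation}
Then, with positive constants $\eta_0$ and $C$ depending only on $\Theta$,
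$$
\cW_\dd(\mu,\mu_\eta)\le C\eta^{1/\alpha},\qquad \eta\in(0,\eta_0).
$$
\end{theorem}

\begin{theorem}\label{th2}
Let $\alpha\in(0,2)$, $\eps\in(0,\alpha)$ and $\dd(x,y)=|x-y|^\gamma\wedge1$. Assume $(\mathbf H^\gamma)$ and \eqref{dis}. Then, with positive constants $\eta_0=\eta_0(\Theta)$ and $C=C(\Theta,\eps)$, for $\eta\in(0,\eta_0)$,
$$
\cW_\dd(\mu,\mu_\eta)\le
\begin{cases}
C\eta^{\gamma\wedge(\alpha-\eps)},&\alpha\in(0,1],\\
C\eta^{\gamma/\alpha},&\alpha\in(1,2).
\end{cases}
$$
\end{theorem}

\begin{remark}
Theorem \ref{th1} is \cite[Theorem 1.1]{CXZZ24}. Theorem \ref{th2} contains \cite[Theorem 1.2]{CXZZ24}, which assumes $\alpha>\frac12$ and has the exponent $\gamma\wedge(2\alpha-1-\eps)$ for $\alpha\le1$. The range $\alpha\le\frac12$ was left open there.
\end{remark}

\subsection{Related work and the novelty}

Like \cite{CXZZ24}, we use Stein's method (see also \cite{MST10,FSX19}): we solve $\sL f=\mu(g)-g$, where $\sL$ is the generator of \eqref{sde}, and test the invariance of $\mu_\eta$ against $f$. The difficulty is to estimate $f$. In \cite{CXZZ24}, $f$ is the time integral of the semigroup, and the semigroup is estimated for short and for long times, separately for each theorem. That proof rests on the heat kernel bounds of \cite{MZ22}, the exponential ergodicity of \cite{ZZ23}, and a Wasserstein contraction of the kind proved in \cite{LW20}. It combines them with weighted H\"older spaces, Riesz potentials and Volterra inequalities. We know of no other proof of the two theorems. For related rates under different assumptions, see \cite{CDSX23} (additive noise and smoother drift) and \cite{LuZ26} (periodic measures and a truncated scheme).

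Here all of these tools are replaced by one inequality, \eqref{mp}, which says that every jump from a maximum point lowers the function. We apply it twice.
\begin{itemize}
\item Applied to $u(x)-u(y)$ minus a Lyapunov function, it bounds the oscillation of an approximate solution $u$ (Lemma \ref{lem:osc}). This replaces both the ergodicity and the contraction.
\item Applied to a second difference of $u$, it gives regularity of order greater than $\alpha\vee1$ (Lemma \ref{lem:reg}). This replaces the heat kernel and semigroup estimates. No time singularity has to be integrated, so the threshold $\alpha=\frac12$ does not appear.
\end{itemize}
The two theorems are treated together. Our bounds on $f$ are cruder than those of \cite{CXZZ24}, with a small power of $|x|$ as the weight, but this costs nothing in the rates. The only PDE input is the textbook solvability of $(1-\Delta)u=g$ in H\"older spaces, and its constants do not enter the result.

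Both uses of the maximum principle have precedents. Oscillation estimates by doubling of variables under a confining drift appear in \cite{CLN17,Po22}, and Lemma \ref{lem:osc} is an infinitesimal version of the proof of Harris' theorem in \cite{HM11}. The maximum principle was applied to finite differences in \cite{Br69} and, for the fractional Laplacian, in \cite{CTV15}. Lemma \ref{lem:reg} is a weighted, physical-space counterpart of the supercritical Schauder estimates of \cite{ZZ18,LZ19}, which use Littlewood--Paley theory and the frequency localized maximum principle of \cite{WZ11}; see also \cite{LiZ26}. Vanishing discount and vanishing viscosity are classical devices. From \cite{CXZZ24} we take the idea of using the Stein equation at both ends of an EM step, as in \eqref{key}, and the Lyapunov argument in the appendix. No result of that paper is assumed.

\subsection{Organization and notations}

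Section \ref{sec:stein} solves the Stein equation, and Section \ref{sec:proof} deduces both theorems. Appendix \ref{app} bounds the moments of $\mu_\eta$.

\medskip
\noindent\textbf{Notations.}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\Theta$ and on the exponents in use, and $A\lesssim B$ means $A\le CB$. We write $B_r(x)$ for a closed ball and $B_r:=B_r(0)$. The spaces $\bC^\theta$, $\bC^2$ and $\bC^{2+\theta}$ are the usual spaces of bounded functions on $\R^d$ with bounded derivatives and H\"older seminorms up to the indicated order. We set $\rho(x):=(1+|x|^2)^{1/2}$ and
$$
\delta^2_zf(x):=f(x+z)+f(x-z)-2f(x),\qquad
\cD f(x):=\int_{\R^d}\frac{|\delta^2_zf(x)|}{|z|^{d+\alpha}}\dif z .
$$

\section{Solvability of the Stein/Poisson equation}\label{sec:stein}

We call the settings of Theorems \ref{th1} and \ref{th2} \emph{Case 1} and \emph{Case 2}. Taking $y=0$ in \eqref{mon} gives \eqref{dis} with other constants. Thus in both cases \eqref{dis} is available and $\dd(x,y)\le|x-y|^\gamma$.

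Fix $p\in(0,\alpha\wedge1)$ and a \emph{bounded} $g\in\Lip(\dd)$. The constants will not depend on $g$. Put
$$
V:=\rho^p,\qquad (a,q):=\begin{cases}(1/\kappa_1,\,1)&\text{in Case 1},\\ (0,\,p)&\text{in Case 2}.\end{cases}
$$
Then $p\le q<\alpha$. Since $V\ge1$ is $1$-Lipschitz, $V(y)\le2V(x)$ whenever $|x-y|\le1$.

\subsection{The regularized equation}

The process $Z^x_t:=x+tb(x)+\sigma(x)L_t$ has generator
$$
\sL_xf(y):=b(x)\cdot\nabla f(y)+\sJ_xf(y),\qquad
\sJ_xf(y):=\frac12\int_{\R^d}\delta^2_zf(y)\,k(x,z)\dif z,
$$
where $k(x,z):=|\det\sigma(x)|^{-1}|\sigma(x)^{-1}z|^{-d-\alpha}$. The generator of \eqref{sde} is $\sL f(x):=\sL_xf(x)$, and we write $\sJ f(x):=\sJ_xf(x)$. The kernel is even and homogeneous in $z$. For $|z|=1$ it is a smooth positive function of $(\sigma(x),z)$, and $\sigma(x)$ stays in a compact set of invertible matrices. Hence
\begin{equation}\label{ker}
c\le|z|^{d+\alpha}k(x,z)\le C,\qquad |z|^{d+\alpha}|k(x,z)-k(y,z)|\lesssim|x-y|^\gamma .
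\end{equation}

Let $m\in(0,\alpha)$. We have $|\nabla^2\rho^m|\lesssim\rho^{m-2}$ and $|\delta^2_z\rho^m(x)|\lesssim|z|^2\wedge|z|^m$. For the second bound, use Taylor's formula if $|z|\le1\vee\frac{|x|}2$, and estimate the three terms separately otherwise. Together with \eqref{dis}, this gives
\begin{equation}\label{lyap}
|\nabla^2\rho^m|+\cD\rho^m\lesssim1,\qquad b\cdot\nabla\rho^m\le C-c\rho^m .
\end{equation}

For $n\ge1$, choose $N\ge n$ with $N^p\ge2n\|g\|_\infty$. Let $b_n:=b\circ\pi$, where $\pi$ is the nearest-point projection onto $B_N$. Then $b_n$ is bounded, equals $b$ on $B_N$, and satisfies $(\mathbf H^\gamma)$ with the same $\kappa_0$. Define
$$
\sA:=\tfrac1n\Delta+b_n\cdot\nabla+\sJ .
$$
By \eqref{lyap} and $|b_n|\lesssim\rho$, we have, uniformly in $n$,
\begin{equation}\label{AV}
|\sA V|\lesssim V\ \text{ on }\R^d,\qquad \sA V\le C-cV\ \text{ on }B_N .
\end{equation}

Suppose that a $C^2$ function $v=O(\rho^q)$ attains its global maximum at $x$. Then $\nabla v(x)=0$, $\Delta v(x)\le0$, and $v(x\pm z)\le v(x)$ for all $z$. So \eqref{ker} yields the maximum principle
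\begin{equation}\label{mp}
\sA v(x)\le-\frac{c}{r^{d+\alpha}}\int_{B_r(x)}\big(v(x)-v(y)\big)\dif y\le0\qquad\text{for every }r>0 .
\end{equation}

\begin{lemma}\label{lem:ex}
There is $u=u_n\in\bC^2$ such that
\begin{equation}\label{eq}
\sA u=\tfrac1nu-g,\qquad\|u\|_\infty\le n\|g\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
In this proof only, constants may depend on $n$ and $N$. Fix $0<\theta<\gamma\wedge(2-\alpha)$, so that $g,b_n\in\bC^\theta$, and let $\sB:=b_n\cdot\nabla+\sJ$. For $u\in\bC^2$ and $|h|\le1$,
$$
|\delta^2_zu(x+h)-\delta^2_zu(x)|\lesssim\|u\|_{\bC^2}\min\{|z|^2,|h||z|,|h|\}
\le\|u\|_{\bC^2}|h|^\theta(|z|^{2-\theta}\wedge1).
$$
With \eqref{ker}, this gives $\|\sB u\|_{\bC^\theta}\lesssim\|u\|_{\bC^2}$.

Consider $T_t:=\frac1n(1-\Delta)-t\sB:\bC^{2+\theta}\to\bC^\theta$ for $t\in[0,1]$. For $\lambda>0$, at a maximum point of $\pm u-\lambda V$ we have $(\frac1n\Delta+t\sB)(\pm u)\le\lambda(\frac1n\Delta+t\sB)V\le C\lambda$. Hence $\pm u-\lambda V\le n\|T_tu\|_\infty+C\lambda$ at that point, and so everywhere. Letting $\lambda\to0$ gives $\|u\|_\infty\le n\|T_tu\|_\infty$.

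It is classical that $1-\Delta:\bC^{2+\theta}\to\bC^\theta$ is an isomorphism and that $\|u\|_{\bC^2}\le\lambda\|u\|_{\bC^{2+\theta}}+C_\lambda\|u\|_\infty$ for every $\lambda>0$ \cite[Chapter 3]{Kr96}. The first fact gives $\|u\|_{\bC^{2+\theta}}\lesssim\|T_tu\|_{\bC^\theta}+\|u\|_{\bC^2}$. The second then gives $\|u\|_{\bC^{2+\theta}}\lesssim\|T_tu\|_{\bC^\theta}$, uniformly in $t$. Since $T_0$ is onto, so is $T_1$, by the method of continuity \cite[Theorem 5.2]{GT83}. Solve $T_1u=g$.
\end{proof}

\subsection{Oscillation estimate}

From now on, constants do not depend on $n$.

\begin{lemma}\label{lem:osc}
For all $x,z\in\R^d$, we have $|u(x+z)-u(x)|\lesssim V(x)+|z|^q$.
\end{lemma}

\begin{proof}
Set
$$
W(x,y):=V(x)+V(y)+a\rho(x-y),\qquad\Phi(x,y):=u(x)-u(y)-W(x,y).
$$
It suffices to prove $\Phi\le C$. Let $\widehat\sA$ be the sum of $\sA$ acting on $x$ and $\sA$ acting on $y$. In Case 1, \eqref{mon} and \eqref{lyap} with $m=1$ give, for $x,y\in B_N$,
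$$
\widehat\sA[\rho(x-y)]\le\frac{\langle x-y,b(x)-b(y)\rangle}{\rho(x-y)}+C\le C-\kappa_1\dd(x,y).
$$
In Case 2, $a=0$ and $\dd\le1$. So in both cases, by \eqref{AV},
\begin{equation}\label{AW}
\widehat\sA W(x,y)+\dd(x,y)\le C-c\big(V(x)+V(y)\big),\qquad x,y\in B_N .
\end{equation}

Since $u$ is bounded, $\Phi$ attains its maximum at some $(x,y)$, and we may assume $\Phi(x,y)>0$. Then $u(x)>u(y)$ and $V(x)+V(y)\le2\|u\|_\infty\le N^p$, so $x,y\in B_N$. By \eqref{eq} and \eqref{AW},
\begin{equation}\label{APhi}
\widehat\sA\Phi(x,y)\ge-\dd(x,y)-\widehat\sA W(x,y)\ge c\big(V(x)+V(y)\big)-C .
\end{equation}
The left side is nonpositive by \eqref{mp}. Hence $x,y\in B_R$ with $R=R(\Theta,p)$.

The function $W$ satisfies the triangle inequality, so $\Phi(x,z)+\Phi(z,y)\le\Phi(x,y)$ for all $z$. Apply \eqref{mp} in each variable with $r=R+1$, and restrict both integrals to $B_1$:
$$
\widehat\sA\Phi(x,y)\le-c\int_{B_1}\big(2\Phi(x,y)-\Phi(z,y)-\Phi(x,z)\big)\dif z\le-c\,\Phi(x,y).
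$$
Comparing with \eqref{APhi}, we get $\Phi(x,y)\le C$.
\end{proof}

\subsection{Regularity estimate}

Since $\alpha+\gamma>1$, we can fix $s=s(\alpha,\gamma)$ with
$$
\alpha\vee1<s<(\alpha+\gamma)\wedge2 .
$$

\begin{lemma}\label{lem:reg}
We have $|\nabla u|+\cD u\lesssim V$ and, for $x\in\R^d$ and $|h|\le1$,
\begin{equation}\label{tay}
|\delta^2_hu(x)|+|u(x+h)-u(x)-h\cdot\nabla u(x)|\lesssim|h|^sV(x).
\end{equation}
\end{lemma}

\begin{proof}
Since $u\in\bC^2$, the number
$$
M:=\sup_{x\in\R^d,\ 0<|h|\le1}\frac{|\delta^2_hu(x)|}{|h|^sV(x)}
$$
is finite. For $|h|\le1$ and $h_j:=2^{-j}h$, telescoping the sequence $2^j(u(x+h_j)-u(x))$ gives
$$
|u(x+h)-u(x)-h\cdot\nabla u(x)|=\Big|\sum_{j\ge1}2^{j-1}\delta^2_{h_j}u(x+h_j)\Big|\lesssim M|h|^sV(x),
$$
because $s>1$. Taking $|h|=1$ and using Lemma \ref{lem:osc} bounds $\nabla u$. To bound $\cD u$, use the definition of $M$ for $|z|\le1$ and Lemma \ref{lem:osc} for $|z|>1$, recalling that $q<\alpha<s$. We obtain
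\begin{equation}\label{int}
|\nabla u|+\cD u\lesssim(1+M)V .
\end{equation}
It remains to prove $M\lesssim1$, and we may assume $M\ge1$.

The quotient defining $M$ is $O(|h|^{2-s}/V(x))$, so its supremum is attained at some $(x,h)$ with $h\ne0$. Lemma \ref{lem:osc} gives $M\lesssim|h|^{-s}$, so it suffices to show $|h|\ge c$. We may therefore assume $|h|\le(4-2^s)/4$, which is less than $\frac12$. Changing the signs of $u$ and $g$ if necessary, we also assume $\delta^2_hu(x)>0$. Then
$$
v:=\delta^2_hu-M|h|^sV\quad\text{satisfies}\quad v\le0=v(x).
$$

\emph{Upper bound for $\sA v(x)$.} For every $y$,
$$
\delta^2_hu(y+h)+2\delta^2_hu(y)+\delta^2_hu(y-h)=\delta^2_{2h}u(y)\le2^sM|h|^sV(y).
$$
Since $V(y\pm h)\ge(1-|h|)V(y)$, it follows that
$$
v(y+h)+2v(y)+v(y-h)\le-(4-2^s-2|h|)M|h|^sV(y)\le-cM|h|^sV(y).
$$
Integrate over $y\in B_{|h|}(x)$. As $v\le0$, we get $4\int_{B_{2|h|}(x)}v\le-cM|h|^{s+d}V(x)$. Now \eqref{mp} with $r=2|h|$ yields
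\begin{equation}\label{up}
\sA v(x)\le-cM|h|^{s-\alpha}V(x).
\end{equation}

\emph{Lower bound for $\sA v(x)$.} Operators with frozen coefficients commute with translations, so
$$
\sA(\delta^2_hu)(x)=\delta^2_h(\sA u)(x)-\sum_{y=x\pm h}\Big[\big(b_n(y)-b_n(x)\big)\cdot\nabla u(y)+(\sJ_y-\sJ_x)u(y)\Big].
$$
By \eqref{eq}, the first term equals $\frac1n\delta^2_hu(x)-\delta^2_hg(x)\ge-2|h|^\gamma$. By $(\mathbf H^\gamma)$, \eqref{ker} and \eqref{int}, the sum is at most $CM|h|^\gamma V(x)$. By \eqref{AV} and $s>\gamma$, so is $M|h|^s\sA V(x)$. Therefore
\begin{equation}\label{low}
\sA v(x)\ge-CM|h|^\gamma V(x).
\end{equation}

Together, \eqref{up} and \eqref{low} give $|h|^{\alpha+\gamma-s}\ge c$. Since $s<\alpha+\gamma$, this is the required lower bound on $|h|$.
\end{proof}

\subsection{The Stein/Poisson equation}

\begin{theorem}\label{th:stein}
There is $f\in C^1(\R^d)$ such that
\begin{equation}\label{stein}
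\sL f=\mu(g)-g,\qquad|f|\lesssim\rho^q,\qquad|\nabla f|+\cD f\lesssim V,
\end{equation}
with constants depending only on $\Theta$ and $p$. Moreover, for $x\in\R^d$ and $\eta>0$,
\begin{equation}\label{dyn}
\E f(Z^x_\eta)-f(x)=\int_0^\eta\E\,\sL_xf(Z^x_t)\dif t .
\end{equation}
\end{theorem}

\begin{proof}
Let $f_n:=u_n-u_n(0)$ and $\ell_n:=u_n(0)/n$, so that $|\ell_n|\le\|g\|_\infty$. By Lemmas \ref{lem:osc} and \ref{lem:reg}, the $f_n$ satisfy the two bounds in \eqref{stein}. By the Arzel\`a--Ascoli theorem, along a subsequence, $\ell_n\to\ell$ and $f_n\to f$ locally uniformly. By \eqref{tay}, difference quotients approximate $\nabla f_n$ on compact sets uniformly in $n$. Hence $f\in C^1$ and $\nabla f_n\to\nabla f$ locally uniformly. Since $|\delta^2_zf_n|\lesssim(|z|^s\wedge|z|^q)V$, dominated convergence gives $\cD(f_n-f)\to0$ locally uniformly. Thus $f$ satisfies the bounds in \eqref{stein}, and $\sL_xf_n(y)\to\sL_xf(y)$ locally uniformly in $(x,y)$. It\^o's formula gives \eqref{dyn} for $f_n$, and dominated convergence gives it for $f$.

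On $B_n$, equation \eqref{eq} reads $\sL f_n=\ell_n-g+\frac1n(f_n-\Delta f_n)$. The last term tends to $0$ in the sense of distributions. As $\sL f$ is continuous, $\sL f=\ell-g$ everywhere.

It remains to identify $\ell$. Fix $m\in(q,\alpha)$, let $X$ solve \eqref{sde} from $x$, and let $\tau$ be its exit time from a large ball. Since $\sL\rho^m\le C$ by \eqref{lyap}, It\^o's formula gives $\E\rho^m(X_{t\wedge\tau})\le\rho^m(x)+Ct$. Applying It\^o's formula to $f_n$, letting $n\to\infty$ and using Jensen's inequality, we get
$$
\Big|\E\int_0^{t\wedge\tau}\big(\ell-g(X_r)\big)\dif r\Big|=\lim_{n\to\infty}\big|\E f_n(X_{t\wedge\tau})-f_n(x)\big|\lesssim\big(\rho^m(x)+t\big)^{q/m}.
$$
Let the ball increase to $\R^d$. Since $q<m$, we find that $t^{-1}\int_0^t\E g(X_r)\dif r\to\ell$ as $t\to\infty$, for every $x$. Integrating in $x$ against the invariant measure $\mu$ gives $\ell=\mu(g)$, by bounded convergence.
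\end{proof}

\section{Proof of main results}\label{sec:proof}

Take $\eta_0$ from Lemma \ref{lem:em} and let $\eta\in(0,\eta_0)$. It suffices to bound $|\mu(g)-\mu_\eta(g)|$ uniformly over bounded $g\in\Lip(\dd)$. Indeed, in Case 2 every $g\in\Lip(\dd)$ is bounded. In Case 1, the bound for $g(x)=|x|\wedge j$, $j\ge1$, shows that $\mu$ has a first moment, and a general $g$ is then reached by truncation.

Let $f$ be given by Theorem \ref{th:stein}, with $p$ to be chosen. Let $Q\varphi(x):=\E\varphi(Z^x_\eta)$ be the transition operator of \eqref{em}. By \eqref{dyn}, the error of one step is
\begin{equation}\label{err}
\cE(x):=\frac{Qf(x)-f(x)}\eta-\sL f(x)=\frac1\eta\int_0^\eta\E\big[\sL_xf(Z^x_t)-\sL f(x)\big]\dif t .
\end{equation}
Use the Stein equation at $x$ and at $y$, and then $(\mathbf H^\gamma)$, \eqref{ker} and the bounds in \eqref{stein}:
\begin{equation}\label{key}
\begin{split}
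|\sL_xf(y)-\sL f(x)|&=|(\sL_x-\sL_y)f(y)+g(x)-g(y)|\\
&\lesssim V(y)\big(|y-x|^\gamma+|y-x|\big).
\end{split}
\end{equation}
For $t\le\eta$ we also have
\begin{equation}\label{step}
|Z^x_t-x|\lesssim\eta\rho(x)+|L_t|,\qquad V(Z^x_t)\lesssim V(x)(1+|L_t|^p).
\end{equation}
Recall that $L_t$ has the law of $t^{1/\alpha}L_1$ and that $\mathbb P(|L_t|>\lambda)\lesssim t\lambda^{-\alpha}$. Consequently,
\begin{equation}\label{mom}
\E|L_t|^m\lesssim t^{m/\alpha},\qquad\E\big[|L_t|^m\mathbf 1_{|L_t|>1}\big]\lesssim t,\qquad m\in(0,\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}, and of Theorem \ref{th2} for $\alpha>1$]
Take $p:=(\alpha-1)/2$, so that $1+p<\alpha$. By \eqref{err}--\eqref{step}, scaling and $\eta\le\eta^{1/\alpha}$,
$$
|\cE(x)|\lesssim\eta^{\gamma/\alpha}\rho(x)^{1+p}\,\E(1+|L_1|)^{1+p}\lesssim\eta^{\gamma/\alpha}\rho(x)^{1+p}.
$$
By Lemma \ref{lem:em}, $f$ is $\mu_\eta$-integrable, so $\mu_\eta(Qf)=\mu_\eta(f)$. Hence, by \eqref{stein} and the same lemma,
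$$
|\mu_\eta(g)-\mu(g)|=|\mu_\eta(\cE)|\lesssim\eta^{\gamma/\alpha}\mu_\eta(\rho^{1+p})\lesssim\eta^{\gamma/\alpha}.
$$
This proves both assertions, since $\gamma=1$ in Theorem \ref{th1}.
\end{proof}

For $\alpha\le1$ no first moment is available, so we damp $f$ beyond the distance $1/\eta$.

\begin{proof}[Proof of Theorem \ref{th2} for $\alpha\le1$]
Set
$$
\beta:=\gamma\wedge(\alpha-\eps),\qquad m:=\frac{\alpha(1+\beta)}{1+\alpha},\qquad p:=\frac{\alpha-m}2 .
$$
Then $\beta<m<m+p<\alpha$ and $m-1+m/\alpha=\beta$. Fix $x$ and write $r:=\eta\rho(x)$, so that $r\ge\eta$.

In \eqref{err}, use \eqref{key} on the event $\{|L_t|\le1\}$. On its complement, use $|\sL_xf(y)|\lesssim\rho(x)V(y)$ and $|\sL f|=|\mu(g)-g|\le1$. By \eqref{step}, \eqref{mom} and $\beta\le\gamma$,
\begin{equation}\label{err2}
|\cE(x)|\lesssim V(x)\big(r^\gamma+r+\eta^{\beta/\alpha}\big)+\eta\rho(x)V(x)\lesssim V(x)(r^\beta+r).
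\end{equation}

Let $\chi:=1/(1+\eta\rho)$. Then $1-\chi(x)=r\chi(x)\le r^\beta$ and $|\chi(y)-\chi(x)|\le1\wedge(\eta\chi(x)|y-x|)$. By \eqref{step},
\begin{equation}\label{chi}
|\chi(Z^x_\eta)-\chi(x)|\lesssim\eta r^\beta+(\eta|L_\eta|)^m .
\end{equation}
Define $\widetilde\cE:=\eta^{-1}(Q(\chi f)-\chi f)-\sL f$. Then
$$
\widetilde\cE(x)=\chi(x)\cE(x)-(1-\chi(x))\sL f(x)+\eta^{-1}\E\big[(\chi(Z^x_\eta)-\chi(x))f(Z^x_\eta)\big].
$$
By \eqref{err2}, the first two terms are $O(r^\beta V(x))$. For the third, use $|f|\lesssim V$, \eqref{chi}, \eqref{step} and \eqref{mom}. This gives
$$
|\widetilde\cE(x)|\lesssim V(x)\big(r^\beta+\eta^{m-1+m/\alpha}\big)\lesssim\eta^\beta\rho(x)^{\beta+p}.
$$
Since $\mu_\eta(Q(\chi f))=\mu_\eta(\chi f)$ and $\beta+p<\alpha$, Lemma \ref{lem:em} yields
$|\mu_\eta(g)-\mu(g)|=|\mu_\eta(\widetilde\cE)|\lesssim\eta^\beta$.
\end{proof}

\appendix

\section{Invariant measure of the EM scheme}\label{app}

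\begin{lemma}\label{lem:em}
Assume $(\mathbf H^\gamma)$ and \eqref{dis}. There is $\eta_0=\eta_0(\Theta)\in(0,1)$ such that, for $\eta\in(0,\eta_0)$, the chain \eqref{em} has a unique invariant probability measure $\mu_\eta$. For every $m\in(0,\alpha)$, it satisfies $\mu_\eta(\rho^m)\le C(\Theta,m)$.
\end{lemma}

\begin{proof}
By \eqref{dis} and $|b|\lesssim\rho$, there is $\eta_0(\Theta)<1\wedge\kappa_1^{-1}$ such that
$$
\rho^2(x+\eta b(x))\le(1-\kappa_1\eta)\rho^2(x)+C\eta,\qquad\eta<\eta_0 .
$$
The concave function $t\mapsto t^{m/2}$ lies below its tangent at $\rho^2(x)$, so $\rho^m(x+\eta b(x))\le(1-c\eta)\rho^m(x)+C\eta$. By \eqref{lyap}, $|\sJ_x\rho^m|\lesssim1$, and It\^o's formula gives $\E\rho^m(y+\sigma(x)L_\eta)\le\rho^m(y)+C\eta$ for all $y$. Thus $Q\rho^m\le(1-c\eta)\rho^m+C\eta$, and by iteration
$$
Q^k\rho^m\le(1-c\eta)^k\rho^m+C,\qquad k\ge1 .
$$
Since $Q$ is Feller, this bound and the Krylov--Bogoliubov theorem give an invariant probability measure $\mu_\eta$. It is unique because $Q$ has an everywhere positive transition density. Finally, $\mu_\eta(\rho^m\wedge j)\le\mu_\eta((Q^k\rho^m)\wedge j)$ for $j\ge1$, by invariance. Let $k\to\infty$ and then $j\to\infty$.
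\end{proof}

\end{document}
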